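\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defa}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Hess}{Hess}

\title{Ballistic mixing of homogeneous quantum walks}
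\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how long a homogeneous quantum walk needs to equidistribute on a discrete torus of side $N$. In every dimension, we give a necessary and sufficient condition on the Floquet eigenprojections for the position at a random time in $[0,T)$ to be nearly uniform in total variation as soon as $N$ and $T/N$ are large. Walks satisfying it have mixing time of order $N$, the square root of the classical one, with a single measurement. This removes the logarithm from the bound of Aharonov, Ambainis, Kempe and Vazirani on the cycle, gives the order of the mixing time of the Grover walk on tori, and proves two conjectures of Richter for tori of fixed dimension. The proof rests on a multiscale inequality for the von Neumann entropy of the time-averaged state.
\end{abstract}

\maketitle
\tableofcontents

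\section{Introduction}

This paper concerns the time it takes a translation invariant quantum walk to spread evenly over a torus of side $N$. We show that a time of order $N$ is enough, in total variation and in every dimension, unless two parts of the Floquet spectrum interfere in a specific way. The walk has finite speed, so this order is optimal. We first recall the history of the question.

A classical random walk on such a torus mixes in time of order $N^2$. The hope of a quadratic speedup goes back to Aharonov, Ambainis, Kempe and Vazirani \cite{AAKV}. They defined the mixing time of a quantum walk through its time-averaged distribution, and proved the bound $O(\eps^{-3}N\log N)$ for the Hadamard walk on odd cycles. Nayak and Vishwanath \cite{NV} obtained a linear bound for a weaker notion of mixing. The initial state has to be localized here, since for arbitrary states the time is at least quadratic \cite{Kar}.

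The method of \cite{AAKV} uses the gaps between eigenvalues. In dimension $d\ge2$ there are about $N^d$ eigenvalues, and it loses powers of $N$. Richter \cite{Ri2} proved a linear bound for the standard continuous-time walk by using its product structure and measuring it repeatedly. For a single measurement, he conjectured that on regular graphs this walk comes close to its limiting distribution within a time comparable to the diameter \cite{Ri1}. For the Grover walk in dimension two, simulations led Marquezino, Portugal and Abal \cite{MPA} to the order $N\sqrt{\log N}$. Conditional results for rectangular tori appear in \cite{DD}, and \cite{AM} gives an account of the general problem.

General homogeneous walks were recently studied by Kumar and Sabri \cite{KS}, following work on periodic Schr\"odinger operators \cite{McKS,BS}. Under a condition called No Repeating Graphs (NRG), they prove equidistribution in total variation for $d=1$ and in the weak sense for $d\ge2$. They ask whether total variation can be reached in higher dimension. In these results the time is sent to infinity before $N$, so they give no time scale. We will see that (NRG) in fact implies no bound on the time.

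Our aim is to treat all times $T\gg N$ at once, in total variation, and to find the exact spectral condition for equidistribution in this range.

\subsection{Model and definitions}
We use the model of \cite{KS} and write $e(s)=\exp(2\pi\ii s)$. A \emph{homogeneous walk} is a unitary operator on $\ell^2(\Z^d,\C^\nu)$ given by a finite sum $U=\sum_pU(p)S_p$, where $S_p\delta_x=\delta_{x+p}$ and the $U(p)$ are $\nu\times\nu$ matrices. Its Floquet matrix is
\[
\widehat U(\theta)=\sum_pU(p)e(-p\cdot\theta),\qquad\theta\in\T^d=\R^d/\Z^d .
\]
We let $P_\lambda(\theta)$ be the orthogonal projection onto $\ker(\widehat U(\theta)-\lambda)$. It is zero if $\lambda$ is not an eigenvalue. An \emph{initial state} is a finitely supported unit vector $\psi$, independent of $N$, and $\widehat\psi(\theta)=\sum_x\psi(x)e(-x\cdot\theta)$.

Let $U_N$ be the walk on $\LL_N^d=(\Z/N\Z)^d$. For an orthogonal projection $\Pi$ of $\C^\nu$, put
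\[
\mu^N_{T,\psi,\Pi}(x)=\frac1T\sum_{t=0}^{T-1}\|\Pi(U_N^t\psi)(x)\|^2,\qquad c_{\psi,\Pi}=\int_{\T^d}\sum_\lambda\|\Pi P_\lambda(\theta)\widehat\psi(\theta)\|^2\,\dd\theta .
\]
The main case is $\Pi=I$. Then $c_{\psi,I}=1$, and $\mu^N_{T,\psi}:=\mu^N_{T,\psi,I}$ is the law of the position measured at a uniformly random time. Coordinate projections $\Pi$ give the joint law of position and spin.

\begin{defa}
We say that $\psi$ satisfies \emph{ballistic quantum ergodicity} if
\begin{equation}\label{BQE}
\sum_{x\in\LL_N^d}\Big|\mu^N_{T,\psi,\Pi}(x)-\frac{c_{\psi,\Pi}}{N^d}\Big|\longrightarrow0\qquad\text{as }\min(N,T/N)\to\infty .\tag{\textbf{BQE}}
\end{equation}
\end{defa}

The ratio $T/N$ may grow arbitrarily slowly or arbitrarily fast.

Let $\delta$ denote the total variation distance, $\mu^N$ the uniform measure, and $\mu_\psi^N=\lim_{T\to\infty}\mu^N_{T,\psi}$. Following \cite{AAKV}, the \emph{mixing time} from $\psi$ is
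\[
M_\eps(N,\psi)=\min\{T:\ \delta(\mu^N_{T',\psi},\mu_\psi^N)\le\eps\ \text{ for all }T'\ge T\}.
\]
In \cite{AAKV} one also takes the maximum over basis states. Up to translation there are only $\nu$ of them.

\begin{defa}
We say that $(U,\Pi)$ has \emph{No Interfering Graphs} if, for every $\alpha\in\T^d\setminus\{0\}$ and almost every $\theta$,
\begin{equation}\label{NIG}
P_\lambda(\theta+\alpha)\,\Pi\,P_\lambda(\theta)=0\qquad\text{for all }\lambda .\tag{\textbf{NIG}}
\end{equation}
We write \eqref{NIG}$_\psi$ for the weaker condition in which this identity is replaced by
\[
\big\langle P_\lambda(\theta+\alpha)\widehat\psi(\theta+\alpha),\,\Pi P_\lambda(\theta)\widehat\psi(\theta)\big\rangle=0 .
\]
\end{defa}

Suppose that for each $\alpha\ne0$, the matrices $\widehat U(\theta+\alpha)$ and $\widehat U(\theta)$ have no common eigenvalue for almost every $\theta$. This is condition (A$'$) of \cite[\S\,6.1]{KS}. It implies \eqref{NIG} for every $\Pi$.

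\subsection{A simple example}
In dimension one, (NRG) excludes only rational shifts $\alpha$ between the graphs of the eigenvalues. The following walk shows why irrational shifts matter in finite time. Fix an irrational $\alpha$ and let
\[
P=\frac12\begin{pmatrix}1&S_1\\S_{-1}&1\end{pmatrix},\qquad U=S_1\big(P+e(\alpha)(I-P)\big),\qquad\psi=\begin{pmatrix}\delta_0\\0\end{pmatrix}.
\]
The Floquet eigenvalues are $e(-\theta)$ and $e(\alpha-\theta)$, so (NRG) holds. Since $P$ is a projection, $U^t=S_t(P+e(t\alpha)(I-P))$. At time $t$ the walker is therefore at $t$ with probability $\cos^2\pi t\alpha$, and at $t-1$ otherwise. Up to an $\ell^1$ error $O(1/T)$,
\[
\mu^N_{T,\psi}(x)=\frac1T\sum_{0\le t<T,\ t\equiv x\ (N)}\big[1+\sin(\pi\alpha)\sin(\pi(2t+1)\alpha)\big].
\]
Thus $\mu_\psi^N$ is exactly uniform. However, each lap around the cycle shifts the phase of the ripple by $N\alpha$, so the ripple survives for about $1/\operatorname{dist}(N\alpha,\Z)$ laps. For small $\eps$ the mixing time is not $O(N)$. For a suitable Liouville number $\alpha$, it exceeds any prescribed function of $N$ infinitely often.

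\subsection{Main results}

\begin{thm}\label{thm:main}
Let $d\ge1$, let $U$ be a homogeneous walk on $\Z^d$, and let $\Pi$ be an orthogonal projection of $\C^\nu$.
\begin{enumerate}[\rm(1)]
\item Every initial state satisfying \eqref{NIG}$_\psi$ satisfies \eqref{BQE}.
\item \eqref{BQE} holds for all initial states if and only if \eqref{NIG} holds.
\end{enumerate}
\end{thm}

Nothing is assumed about band crossings, about the curvature of the bands, or about the arithmetic of $N$ and of the coin. Sending $T\to\infty$ first, we get a positive answer to the question of \cite[\S\,1.4]{KS} on bounded observables, with (A$'$) in place of (NRG). The main consequence concerns finite times.

\begin{cor}[Mixing time]\label{cor:mix}
Suppose that \eqref{NIG}$_\psi$ holds with $\Pi=I$. Then $\delta(\mu_\psi^N,\mu^N)\to0$, and for each $0<\eps<\frac12$ there are $c,C_\eps>0$ such that
\[
cN\le M_\eps(N,\psi)\le C_\eps N\qquad\text{for all large }N .
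\]
If $d\ge2$ and $N\to\infty$, then $\delta(\mu^N_{T,\psi},\mu^N)\to0$ if and only if $T/N\to\infty$.
\end{cor}

\begin{cor}\label{cor:exa}
The conclusions of Corollary~\ref{cor:mix} hold for
\begin{enumerate}[\rm(1)]
\item the Hadamard walk on cycles of either parity, from any initial state;
\item the flip-flop Grover walk in every dimension, started at one site with the uniform spin state;
\item the Fourier coined walk in dimension two, from any initial state.
\end{enumerate}
\end{cor}

For fixed $\eps$, item (1) removes the logarithm from the bound of \cite{AAKV}. Item (2) with $d=2$ is the setting of \cite{MPA}. It proves the upper bound suggested there, and shows that the factor $\sqrt{\log N}$ is in fact absent.

The same proof applies in continuous time.

\begin{thm}\label{thm:ct}
Let $H=\sum_pH(p)S_p$ be self-adjoint and of finite range. Theorem~\ref{thm:main} holds for the walk $\exp(-\ii tH)$ averaged over $t\in[0,T]$, where $P_\lambda(\theta)$ are now the eigenprojections of $\widehat H(\theta)$.

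In particular, let $H$ be the transition matrix of the simple random walk on $\LL_N^d$, with $d$ fixed. Then $\delta(\mu_\psi^N,\mu^N)\to0$ and $M_\eps(N,\psi)\le C_\eps N$.
\end{thm}

For tori of fixed dimension, the last two statements prove the amplification conjecture and the threshold mixing conjecture of \cite{Ri1}, the latter in its diameter form. The amplification conjecture was proved there for prime $N$.

\subsection{Open questions}
Our proof gives no explicit value of $C_\eps$. The simulations of \cite{MPA} suggest that it is close to $1/\eps$ for the Grover walk. We also do not follow the dependence on $d$. Finally, a walk which violates \eqref{NIG} may still approach its own limit $\mu_\psi^N$ in linear time, and we do not classify such walks.

\subsection{Organization of the paper}
Section~\ref{sec:proof} reduces Theorem~\ref{thm:main} to an entropy bound. As usual in quantum ergodicity \cite{McKS}, averaging an observable along the evolution makes its oscillating part small in Hilbert--Schmidt norm. This controls most states, but not one given state when the observable is allowed to depend on it. We overcome this by showing that the time-averaged state, after a small random change of quasimomentum, has almost maximal entropy (Theorem~\ref{thm:ent}).

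Section~\ref{sec:entropy} proves this bound and is the core of the paper. Comparing entropy increments under added noise goes back to Kaimanovich and Vershik \cite{KV}, and was done for quantum phase space displacements by K\"onig and Smith \cite{KoS}. Trading frequency resolution for spatial resolution, one scale at a time, is inspired by the decoupling method of Bourgain and Demeter \cite{BD}. No decoupling theorem is used. Section~\ref{sec:exa} contains the applications.

\section{Proof of the general criterion}\label{sec:proof}

We prove Theorem~\ref{thm:main}(1) in four steps in \S\,\ref{sec:step1}--\S\,\ref{sec:step4}, and the converse in \S\,\ref{sec:converse}. Put
\[
K=T/N,\qquad\Lambda=\min(N,K).
\]
Limits and $o(1)$ terms refer to $\Lambda\to\infty$. Constants may depend on the walk, on $\psi$ and on the cutoffs chosen below. They never depend on $N$, $T$ or the observable. Logarithms are in base $2$.

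\subsection{Basic Fourier analysis}
Let $\T_N^d=N^{-1}\Z^d/\Z^d$. For an operator $X$ on $\ell^2(\LL_N^d)$, we write $X(\theta',\theta)$ for its entries in the orthonormal basis $N^{-d/2}e(\theta\cdot x)$, $\theta\in\T_N^d$. A function $u$ on $\T^d$ defines a Fourier multiplier $u(D)$, which is diagonal in this basis. For $\eta\in N^{-1}\Z^d$, the \emph{kick} $E_\eta$ is multiplication by $e(\eta\cdot x)$. For a function $f$ on $\LL_N^d$, let $\Lip f$ be its largest increment along an edge. Then
\begin{equation}\label{e:comm}
E_\eta^*u(D)E_\eta=u(D+\eta),\qquad\|[u(D),f]\|\le C\|u\|_{C^{d+2}}\Lip f .
\end{equation}
The second bound follows by expanding $u(D)$ as a sum of shifts.

We will use a smooth time average. Fix $w\in C_c^\infty(0,1)$ with $w\ge0$ and $\int w=1$. Let $\E_t$ be the average over $t\in\Z$ with weights proportional to $w(t/T)$. Shifting $t$ by $s$ changes these weights by $O(|s|/T)$ in $\ell^1$. By Poisson summation,
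\begin{equation}\label{e:time}
|\E_t\,e(t\xi)|\le C_k(1+T|\xi|)^{-k}\qquad\text{for }|\xi|\le\tfrac12\text{ and all }k .
\end{equation}

\begin{defa}
A \emph{packet} consists of a closed cube $Q$ of side less than $\frac12$, a real function $\omega\in C^\infty(\T^d)$, and a nonzero $\beta\in C^\infty(\T^d)$ supported in the interior of $Q$. We require that $\omega$ oscillates by at most $\frac12$ on $Q$, and that for some $c_0>0$,
\begin{equation}\label{e:packet}
|\omega(\theta')-\omega(\theta)|+|\nabla\omega(\theta')-\nabla\omega(\theta)|\ge c_0|\theta'-\theta|\qquad(\theta,\theta'\in Q).
\end{equation}
Its evolution is $g_t=W^t\beta(D)\delta_0\in\ell^2(\LL_N^d)$, where $W=e(-\omega(D))$.
\end{defa}

Note that $\|g_t\|^2\to\int|\beta|^2$. We write
\[
\Delta_\alpha(\theta)=\omega(\theta+\alpha)-\omega(\theta),\qquad Q_\alpha=Q\cap(Q-\alpha).
\]

\begin{lem}\label{lem:sub}
For a packet, $0\ne\alpha\in Q-Q$ and $R>0$,
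\[
\frac1{N^d}\sum_{\theta\in\T_N^d\cap Q_\alpha}\big(1+R|\Delta_\alpha(\theta)|\big)^{-2}\le C\Big(\frac1{R|\alpha|}+\frac1N\Big).
\]
\end{lem}
\begin{proof}
The function $f=\Delta_\alpha/|\alpha|$ is bounded in $C^2$ uniformly in $\alpha$, and $|f|+|\nabla f|\ge c_0$ on $Q_\alpha$. So $Q_\alpha$ splits into $O(1)$ boxes, on each of which either $|f|\ge c$, or $|\partial_if|\ge c$ for a fixed $i$. In the first case each term is at most $C/(R|\alpha|)$. In the second, the values of $f$ along a lattice line in direction $i$ are $c/N$-separated. The sum over such a line is then at most $C(1+N/(R|\alpha|))$.
\end{proof}

\subsection{Step 1. From the walk to finitely many packets}\label{sec:step1}
Let $z_i=e(\theta_i)$. The characteristic polynomial of $\widehat U$ is monic, with coefficients in $\C[z^{\pm1}]$. The product of its distinct irreducible factors has a nonzero discriminant. Hence there is an open set $\Omega\subset\T^d$ of full measure on which the distinct eigenvalues $\lambda=e(-\omega)$ and their projections $P$ are locally real analytic. We call such a local branch \emph{charged} if $\Pi P\widehat\psi\not\equiv0$.

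\begin{lem}\label{lem:imm}
Assume \eqref{NIG}$_\psi$. On a charged branch, the map $\theta\mapsto(\omega(\theta),\nabla\omega(\theta))$ has rank $d$ outside a closed null set.
\end{lem}
\begin{proof}
Suppose not. By analyticity the rank is less than $d$ everywhere. So at each $\theta$ there is $\xi\ne0$ in the kernel of $\Hess\omega(\theta)$ with $\xi\cdot\nabla\omega(\theta)=0$.

Pass to a small ball on which $\Hess\omega$ has constant rank and the image of $\nabla\omega$ is a submanifold. The kernel of the symmetric matrix $\Hess\omega(\theta)$ is the normal space of this image at $\nabla\omega(\theta)$. A fibre of $\nabla\omega$ thus has a constant tangent space, and is locally affine. It follows that $\nabla\omega$, and then $\omega$, is constant along $\theta+s\xi$ for small $s$.

Let $p(z,X)$ be the minimal polynomial of the branch $\lambda$ over $\C(z)$. By Gauss's lemma it is a finite sum $\sum_{k\in J_0}c_k(X)z^k$ with nonzero polynomials $c_k$. For $\theta,\xi$ as above and small $s$,
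\[
\sum_{k\in J_0}c_k(\lambda(\theta))\,e(k\cdot\theta)\,e(sk\cdot\xi)=0 .
\]
Distinct exponentials in $s$ are linearly independent. So $p_J=\sum_{k\in J}c_k(X)z^k$ vanishes at $(z,\lambda(\theta))$, where $J=J_0\cap\xi^\perp$. Only finitely many sets $J$ occur, so for one of them the analytic function $p_J(z,\lambda(\theta))$ vanishes identically. Since $0\in J$, the polynomial $p_J$ is monic of the same degree as $p$. Hence $p_J=p$.

Thus one fixed $\xi\ne0$ is orthogonal to $J_0$. Then $\lambda(\theta+s\xi)$ is a root of $p(z,\cdot)$ for all small $s$, so it equals $\lambda(\theta)$ by continuity. Take $\alpha=s\xi$ with $s\ne0$ small. The inner product in \eqref{NIG}$_\psi$ is then close to $\|\Pi P\widehat\psi(\theta)\|^2$, so it is nonzero on an open set. This is a contradiction.
\end{proof}

Fix $\eps>0$. By Lemma~\ref{lem:imm} and Vitali's covering theorem, we can cover all but measure $\eps$ of $\T^d$ by finitely many disjoint small closed cubes in $\Omega$ with the following property. On each cube, every charged branch satisfies \eqref{e:packet}, oscillates by at most $\frac12$, and has $\Pi P\widehat\psi\ne0$ everywhere. Choose a smooth $0\le\vartheta\le1$, supported in the interiors of the cubes and nonzero on each, with $\int(1-\vartheta)\le2\eps$.

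Let $j$ index the pairs formed by a cube $Q_j$ and a charged branch $(\omega_j,P_j)$ on it. Extend $\omega_j$ smoothly to $\T^d$, and set
\[
\beta_j=\mathbf 1_{Q_j}\vartheta\,\|\Pi P_j\widehat\psi\|,\qquad u_j=\frac{\Pi P_j\widehat\psi}{\|\Pi P_j\widehat\psi\|},\qquad G_j=(\chi_ju_j)(D).
\]
Here $0\le\chi_j\le1$ is smooth, supported in the interior of $Q_j$, and equal to $1$ on $\supp\beta_j$. The operator $G_j$ maps $\ell^2(\LL_N^d)$ to $\ell^2(\LL_N^d,\C^\nu)$. Each $(Q_j,\omega_j,\beta_j)$ is a packet. Denoting its propagator by $W_j$ and its evolution by $g_{j,t}$, we have
\[
\vartheta(D)\,\Pi U_N^t\psi=\sum_jG_jg_{j,t}.
\]
For large $N$, this vector is within $O(\sqrt\eps)$ of $\Pi U_N^t\psi$ at all times. Moreover $\sum_j\int|\beta_j|^2=c_{\psi,\Pi}+O(\eps)$. The implied constants depend only on $\psi$.

Choose $w$ within $\eps$ of $\mathbf 1_{[0,1]}$ in $L^1$. As $\eps$ is arbitrary, \eqref{BQE} will follow by $\ell^1$--$\ell^\infty$ duality once we prove
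\begin{equation}\label{e:goal}
\E_t\langle G_ig_{i,t},\phi\,G_jg_{j,t}\rangle=\delta_{ij}\,\langle\phi\rangle\int|\beta_j|^2+o(1),
\end{equation}
uniformly over functions $\phi$ on $\LL_N^d$ with $|\phi|\le1$. Here $\langle\phi\rangle$ is the uniform average.

\subsection{Step 2. Large entropy makes small operators negligible}
Consider one packet and its time-averaged density matrix
\[
\rho=\|g_0\|^{-2}\,\E_t\,|g_t\rangle\langle g_t| .
\]
It is almost invariant in trace norm:
\begin{equation}\label{e:inv}
\|W^s\rho W^{-s}-\rho\|_1\le C|s|/T .
\end{equation}
Let $N_0$ be the largest power of $2$ not exceeding $N$. For integers $0\le b\le\log N_0$, put $N_b=2^{-b}N_0$ and
\[
\cK_b\sigma=\E\,E_\eta\sigma E_\eta^*,\qquad N\eta\text{ uniform in }\{0,\dots,N_b-1\}^d .
\]
This is a random kick of size $2^{-b}$. Let $\sS(\sigma)=-\tr\sigma\log\sigma$ be the von Neumann entropy, and fix
\[
\gamma=\frac1{10d},\qquad n=\lfloor\gamma\log\Lambda\rfloor .
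\]
The next two statements are proved in Section~\ref{sec:entropy}.

\begin{thm}\label{thm:ent}
For every packet, $\sS(\cK_n\rho)\ge\log N^d-o(\log\Lambda)$.
\end{thm}

\begin{lem}\label{lem:low}
For every packet, $\sum|\tr E_\alpha\rho|\to0$, where the sum runs over $\alpha\in N^{-1}\Z^d$ with $0<|\alpha|_\infty\le\Lambda^{-3/2}$.
\end{lem}

We use Theorem~\ref{thm:ent} in the following form.

\begin{cor}\label{cor:small}
Fix $C,c>0$. Suppose that an operator $X$ on $\ell^2(\LL_N^d)$ satisfies
\[
\|X\|\le C,\qquad\|[X,E_\eta]\|\le C\Lambda^{\gamma/2}|\eta|\ \text{ for all }\eta,\qquad N^{-d}\|X\|_{\mathrm{HS}}^2\le C\Lambda^{-c}.
\]
Then $\E_t\|Xg_t\|^2=o(1)$, uniformly in $X$.
\end{cor}
\begin{proof}
We may assume that $Y=X^*X\le1$. The commutator bound gives $\tr Y\rho=\tr(Y\cK_n\rho)+O(\Lambda^{-\gamma/2})$. The Gibbs variational principle states that $\tr A\sigma+\sS(\sigma)\le\log\tr2^A$ for every self-adjoint $A$ and density matrix $\sigma$. Take $A=(c\log\Lambda)Y$. By convexity $2^A\le1+\Lambda^cY$, so $\tr2^A=O(N^d)$. Therefore
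\[
c\log\Lambda\cdot\tr(Y\cK_n\rho)\le\log N^d-\sS(\cK_n\rho)+O(1)=o(\log\Lambda).\qedhere
\]
\end{proof}

\subsection{Step 3. The fast modes of the observable do not contribute}
We need a quantitative form of \eqref{NIG}$_\psi$. Regard the $Q_j$ as cubes in $\R^d$, and write $\|\alpha\|=\operatorname{dist}(\alpha,\Z^d)$. Given $i,j$ and $\theta\in Q_j\cap(Q_i-\alpha)$, let
\[
p(\theta,\alpha)=|\langle u_i(\theta+\alpha),u_j(\theta)\rangle|,\qquad q(\theta,\alpha)=|e(\omega_i(\theta+\alpha))-e(\omega_j(\theta))| .
\]

\begin{lem}\label{lem:loj}
There is an integer $C_0\ge1$ such that, for all small $r>0$ and all $\|\alpha\|\ge r$, the set
\[
Z=\{\theta\in Q_j\cap(Q_i-\alpha):\ p(\theta,\alpha)\ge r,\ q(\theta,\alpha)<r^{C_0}\}
\]
contains at most $C(r+1/N)N^d$ points of $N^{-1}\Z^d$.
\end{lem}
\begin{proof}
The functions $p,q$ are built from functions analytic near compact cubes. So they are globally subanalytic, that is, definable in the structure $\R_{\mathrm{an}}$. We use two standard properties of this structure \cite{DM}. A positive definable function of $r>0$ is bounded below by a power of $r$ near $0$. The members of a definable family of subsets of $\R$ are unions of a bounded number of points and intervals.

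Consider the pairs $(B,\alpha)$ where $\|\alpha\|\ge r$ and $B\subset Q_j\cap(Q_i-\alpha)$ is a closed cube of side $r$ on which $p\ge r$. They form a compact set. For each of them $\max_Bq>0$, by \eqref{NIG}$_\psi$. The minimum of $\max_Bq$ over these pairs (taken to be $1$ if there are none) is thus a positive definable function of $r$. It is at least $r^{C_0}$ for some $C_0$ and all small $r$. So $Z$ contains no cube of side $r$.

Let $v_1,\dots,v_d$ be the coordinate vectors. Put $Z_0=Z$ and $Z_k=\{\theta:\theta+[0,r]v_k\subset Z_{k-1}\}$, so that $Z_d=\emptyset$. These sets form definable families in $(\alpha,r)$. A line parallel to $v_k$ therefore meets $Z_{k-1}$ in $O(1)$ intervals, and meets $Z_{k-1}\setminus Z_k$ inside $O(1)$ intervals of length $r$. Hence $Z_{k-1}\setminus Z_k$ has at most $CN^{d-1}(Nr+1)$ lattice points.
\end{proof}

Take $C_0$ valid for all $i,j$, and put $h=\lceil\Lambda^{\gamma/(8C_0)}\rceil$. Expand $\phi=\sum_{\alpha\in\T_N^d}c_\alpha(\phi)e(\alpha\cdot x)$, so that $\sum|c_\alpha(\phi)|^2\le1$. For $k\ge1$, let $\phi_k$ be the convolution of $\phi$ with the probability $\prod_{l=1}^dh^{-k}\sinc^2(h^{-k}x_l)$ on $\Z^d$, where $\sinc x=\frac{\sin\pi x}{\pi x}$. This multiplies $c_\alpha(\phi)$ by $\prod_l(1-h^k\|\alpha_l\|)_+$. Consequently
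\begin{equation}\label{e:fejer}
|\phi_k|\le1,\qquad\Lip\phi_k\le Ch^{-k},\qquad|c_\alpha(\phi-\phi_k)|\le\min(1,Ch^k\|\alpha\|)\,|c_\alpha(\phi)| .
\end{equation}

We now show that $f=\phi-\phi_1$ contributes $o(1)$ to \eqref{e:goal}. Let $R=\lfloor\Lambda^{\gamma/2}\rfloor$ and
\[
X=\frac1R\sum_{s=0}^{R-1}W_i^{-s}G_i^*fG_jW_j^s .
\]
Shifting the time, the contribution of $f$ equals $\E_t\langle g_{i,t},Xg_{j,t}\rangle+O(R/T)$. We have $\|X\|\le2$, and $\|[X,E_\eta]\|\le CR|\eta|$ by the first identity in \eqref{e:comm}. The entry $X(\theta+\alpha,\theta)$ vanishes unless $\theta\in Q_j$ and $\theta+\alpha\in Q_i$, and then
\[
|X(\theta+\alpha,\theta)|\le|c_\alpha(f)|\;p(\theta,\alpha)\,\min\Big(1,\frac2{Rq(\theta,\alpha)}\Big).
\]
Take $r=h^{-2}$. Each entry falls in one of four cases: $\|\alpha\|<r$; or $p<r$; or $q\ge r^{C_0}$; or $\|\alpha\|\ge r$ and $\theta\in Z$. By \eqref{e:fejer} and Lemma~\ref{lem:loj},
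\[
N^{-d}\|X\|_{\mathrm{HS}}^2\le C\big[(hr)^2+r^2+(Rr^{C_0})^{-2}+(r+1/N)\big].
\]
Since $r^{C_0}\ge c\Lambda^{-\gamma/4}$, this is bounded by a negative power of $\Lambda$. Corollary~\ref{cor:small} and the Cauchy--Schwarz inequality give $\E_t\langle g_{i,t},Xg_{j,t}\rangle=o(1)$.

\subsection{Step 4. The slow modes give the uniform average}\label{sec:step4}
It remains to prove \eqref{e:goal} with $\phi_1$ in place of $\phi$. By \eqref{e:comm} and \eqref{e:fejer}, $\phi_1$ commutes with any fixed smooth multiplier up to $o(1)$.

Suppose first that $i\ne j$. For fixed $R$,
\[
\frac1R\sum_{s<R}W_i^{-s}G_i^*\phi_1G_jW_j^s=\phi_1\cdot\frac1R\sum_{s<R}W_i^{-s}G_i^*G_jW_j^s+o(1).
\]
Either $Q_i$ and $Q_j$ are disjoint, or they are equal and the two eigenvalues differ everywhere on them. In both cases the last average has norm $O(1/R)$. As $R$ is arbitrary, \eqref{e:goal} follows.

For $i=j$ we drop the index. Since $G^*Gg_t=g_t$, we must show that
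\begin{equation}\label{e:diag}
\tr\phi_1\rho=\langle\phi\rangle+o(1).
\end{equation}
Let $k_0$ be the least integer with $h^{k_0}\ge\Lambda^{3/2}$, and note that $k_0=O(1)$. Lemma~\ref{lem:low} gives $\tr\phi_{k_0}\rho=\langle\phi\rangle+o(1)$. For $1\le k<k_0$, put $f=\phi_k-\phi_{k+1}$, $R=h^{k+2}$ and
\[
X=\frac1R\sum_{s=0}^{R-1}W^{-s}\chi(D)f\chi(D)W^s .
\]
We have $R\le h^2\Lambda^{3/2}$ and $T\ge\Lambda^2$, so $\tr f\rho=\tr X\rho+o(1)$ by \eqref{e:inv}. Clearly $\|X\|\le2$. We check the other two hypotheses of Corollary~\ref{cor:small}.

By \eqref{e:fejer}, $|c_\alpha(f)|^2\le C\min(1,h^{k+1}\|\alpha\|)|c_\alpha(\phi)|^2$. Lemma~\ref{lem:sub} then gives
\[
N^{-d}\|X\|_{\mathrm{HS}}^2\le C\sum_{\alpha\ne0}|c_\alpha(f)|^2\Big(\frac1{R\|\alpha\|}+\frac1N\Big)\le C\Big(\frac1h+\frac1N\Big).
\]
Next, conjugation by $E_\eta$ replaces $\chi(D)$ by $\chi(D+\eta)$, and $W^s$ by $e(-s\Delta_\eta(D))W^s$. For $s<R$, \eqref{e:comm} gives
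\[
\|[e(-s\Delta_\eta(D)),f]\|\le2\pi s\|[\Delta_\eta(D),f]\|\le CR|\eta|h^{-k}=Ch^2|\eta| .
\]
So $\|[X,E_\eta]\|\le Ch^2|\eta|\le C\Lambda^{\gamma/2}|\eta|$.

Corollary~\ref{cor:small} now shows that $\tr X\rho=o(1)$. Summing over $k$ proves \eqref{e:diag}, and with it Theorem~\ref{thm:main}(1).

\subsection{From BQE to NIG}\label{sec:converse}
Since \eqref{NIG} implies \eqref{NIG}$_\psi$ for all $\psi$, only the necessity in Theorem~\ref{thm:main}(2) is left. Suppose that \eqref{NIG} fails at some $\alpha\ne0$, and let
\[
B(\theta)=\sum_\lambda P_\lambda(\theta+\alpha)\Pi P_\lambda(\theta).
\]
Each term of this sum equals $B(\theta)P_\lambda(\theta)$, so $B\ne0$ on a set of positive measure. By density of trigonometric polynomials and polarization, there is an initial state with
\[
\Gamma:=\int_{\T^d}\langle\widehat\psi(\theta+\alpha),B(\theta)\widehat\psi(\theta)\rangle\,\dd\theta\ne0 .
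\]
By Dirichlet's theorem, along some sequence $N\to\infty$ there are $\alpha_N\in N^{-1}\Z^d$ with $N|\alpha_N-\alpha|\to0$. Choose $T$ so that $T/N\to\infty$ and $T|\alpha_N-\alpha|\to0$. The function $\widehat\psi_t=\widehat U^t\widehat\psi$ is $C(1+t)$-Lipschitz, so
\[
\sum_xe(\alpha_N\cdot x)\,\mu^N_{T,\psi,\Pi}(x)=\frac1{N^d}\sum_{\theta\in\T_N^d}\frac1T\sum_{t<T}\langle\widehat\psi_t(\theta+\alpha),\Pi\widehat\psi_t(\theta)\rangle+o(1).
\]

Consider the $\theta\in\Omega\cap(\Omega-\alpha)$ at which each difference $\lambda(\theta+\alpha)-\lambda'(\theta)$ of branches is either nonzero or identically zero nearby. They form an open set of full measure. On this set the time average converges locally uniformly to the integrand of $\Gamma$, which is continuous there. The time average is also bounded everywhere. So the right-hand side tends to $\Gamma\ne0$. Under \eqref{BQE} the left-hand side would tend to $0$, because $\alpha_N\notin\Z^d$ for large $N$. This completes the proof of Theorem~\ref{thm:main}.

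\section{Fine analysis of the entropy}\label{sec:entropy}

We fix a packet and prove Theorem~\ref{thm:ent} and Lemma~\ref{lem:low}.

The plan is as follows. Besides kicks, we use a second kind of noise, which destroys the coherence between different group velocities. With strong noise of this kind and very small kicks, the entropy can be estimated directly. The evolution turns a kick into such a dephasing and leaves $\rho$ almost unchanged. This will let us exchange dephasing for larger kicks, one scale at a time, at almost no cost in entropy.

\subsection{Preliminaries}
For density matrices $(\sigma_z)$ indexed by a finite set $Z$ with the uniform measure, the Holevo quantity is
\[
\cI(\sigma_z)=\sS(\E_z\sigma_z)-\E_z\sS(\sigma_z).
\]
We use three known facts.
\begin{enumerate}[(E1)]
\item For any probability vector $(p_z)$,
\[
\sum p_z\sS(\sigma_z)\le\sS\Big(\sum p_z\sigma_z\Big)\le\sum p_z\sS(\sigma_z)-\sum p_z\log p_z .
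\]
In particular $0\le\cI\le\log|Z|$.
\item If $\Phi$ is a quantum channel, then $\cI(\Phi\sigma_z)\le\cI(\sigma_z)$.
\item If $\|\sigma_z-\sigma_z'\|_1\le\eps$ for all $z$, then $|\cI(\sigma_z)-\cI(\sigma'_z)|\le\eps\log|Z|+2$.
\end{enumerate}
For (E1) and (E2), see \cite[Chapters 11--12]{NC}. Statement (E3) is the Alicki--Fannes--Winter inequality \cite[Lemma 2]{Win}, applied to the conditional entropy $\log|Z|-\cI$ of the label $z$. It does not involve the dimension $N^d$, and this is what allows $K$ to grow arbitrarily slowly.

For $y\in\R^d$, let $V_y=e(-y\cdot\nabla\omega(D))$. These unitaries form a group and commute with $W$. By \eqref{e:comm} and Taylor's formula,
\begin{equation}\label{e:weyl}
\begin{gathered}
\|V_y-V_{y'}\|\le C|y-y'|,\qquad\|[V_y,E_\eta]\|\le C|y||\eta|,\\
\|W^sE_\eta W^{-s}-E_\eta V_{s\eta}\|\le C|s||\eta|^2 .
\end{gathered}
\end{equation}

Fix a large integer $\ell$ and put $L=2^\ell$. From now on $\Lambda$ is large in terms of $\ell$, and constants do not depend on $\ell$ unless indicated. For integers $a\ge-\ell$, define
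\[
\cD_a\sigma=\E\,V_y\sigma V_y^*,\qquad y\text{ uniform in }2^{-\ell}\Z^d\cap[0,2^a)^d .
\]
We study the entropy deficit
\[
F(a,b)=\log N^d-\sS(\cD_a\cK_b\rho)\ge0 .
\]
Since $\cD_{-\ell}$ is the identity, Theorem~\ref{thm:ent} says that $F(-\ell,n)=o(n)$.

The scales at which we can estimate $F$ directly are
\[
a_*=\min\big(\lfloor\log K\rfloor+n,\ \log N_0-5n\big),\qquad b_*=a_*+3n .
\]
They satisfy
\begin{equation}\label{e:star}
0\le a_*\le b_*\le\min(Cn,\log N_0),\qquad a_*+b_*\le\log T-n .
\end{equation}
The proof of the next lemma is postponed to \S\,\ref{sec:tech}.

\begin{lem}\label{lem:base}
$F(a_*,b_*)\le C$.
\end{lem}

\subsection{An inequality between neighbouring scales}
We first record how $F$ depends on each variable. Let $Z_k=\{0,\dots,2^k-1\}^d$. The channel $\cD_{a+k}$ is $\cD_a$ followed by conjugation by $V_{2^az}$, with $z$ uniform in $Z_k$. So (E1) gives
\begin{equation}\label{e:lipa}
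0\le F(a,b)-F(a+k,b)\le dk .
\end{equation}

Now suppose that $a+n/3\le b\le b_*$ and $|\eta|_\infty\le2^{-b}$. Then for every density matrix $\sigma$,
\begin{equation}\label{e:swap}
|\sS(\cD_a(E_\eta\sigma E_\eta^*))-\sS(\cD_a\sigma)|\le3 .
\end{equation}
Indeed, this is the difference between the Holevo quantities of the families $V_yE_\eta\sigma E_\eta^*V_y^*$ and $E_\eta V_y\sigma V_y^*E_\eta^*$, indexed by $y$. These families are $C2^{-n/3}$-close by \eqref{e:weyl}. They have $2^{d(a+\ell)}=2^{O(n)}$ members, so (E3) gives \eqref{e:swap}.

Assume in addition that $b+k\le b_*$. Put $\kappa=N_{b+k}/N$ and
\begin{equation}\label{e:sigma}
\sigma_z=\cD_a\big(E_{\kappa z}(\cK_{b+k}\rho)E_{\kappa z}^*\big),\qquad z\in Z_k .
\end{equation}
Then $\E_z\sigma_z=\cD_a\cK_b\rho$, so \eqref{e:swap} yields
\begin{equation}\label{e:incr}
|F(a,b+k)-F(a,b)-\cI(\sigma_z)|\le3 .
\end{equation}
In particular,
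\begin{equation}\label{e:lipb}
-3\le F(a,b+k)-F(a,b)\le dk+3 .
\end{equation}

Over $L$ scales, $F$ can thus change by an amount of order $L$. The error in the next lemma is only of order $\ell=\log L$.

\begin{lem}\label{lem:step}
Suppose that $a\ge-\ell$, $b-a\ge n/2$, $b+L\le b_*$ and $a+b\le a_*+b_*$. Then
\[
F(a,b)\le\tfrac12F(a+L,b)+\tfrac12F(a,b+L)+C\ell .
\]
\end{lem}
\begin{proof}
Take $k=L$ in \eqref{e:sigma}. Let $s=\lfloor2^a/\kappa\rfloor$, and define
\[
\Phi\sigma=\cD_{a+\ell}\cK_{b-\ell}(W^s\sigma W^{-s}),\qquad\tau=\cD_{a+\ell}\cK_{b-\ell}\rho .
\]
We claim that the channel $\Phi$ converts the kick $E_{\kappa z}$ into $V_{2^az}$, in the sense that
\begin{equation}\label{e:convert}
\|\Phi\sigma_z-V_{2^az}\tau V_{2^az}^*\|_1\le C2^{-\ell}\qquad(z\in Z_L).
\end{equation}

Let $y,\eta,y',\eta'$ be the independent random variables in $\cD_a,\cK_{b+L},\cD_{a+\ell},\cK_{b-\ell}$, respectively. Then
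\[
\Phi\sigma_z=\E\,Y(W^s\rho W^{-s})Y^*,\qquad Y=V_{y'}E_{\eta'}V_y\,W^sE_{\kappa z+\eta}W^{-s}.
\]
By \eqref{e:star}, $s\le2^{a+b+L+1}=o(T)$. So by \eqref{e:inv} we may replace $W^s\rho W^{-s}$ by $\rho$, at a cost $o(1)$.

The vectors $\eta'$ and $\kappa z+\eta$ have size $O_\ell(2^{-b})$, while $y$ and $s(\kappa z+\eta)$ have size $O_\ell(2^a)$. Also $s\kappa z=2^az+O(2^{-b})$. Since $2^{a-b}\le2^{-n/2}$, the estimates \eqref{e:weyl} give
\[
Y=V_{2^az}\,V_{y'+y+s\eta}\,E_{\eta'+\kappa z+\eta}+o(1)
\]
in operator norm. Round $y+s\eta$ down to a point $\tilde y\in2^{-\ell}\Z^d\cap[0,2^{a+1})^d$. This changes $Y$ by $O(2^{-\ell})$.

Now condition on $y$ and $\eta$. The variable $y'$ is uniform on a box of side $2^{a+\ell}$ in $2^{-\ell}\Z^d$. The variable $\eta'$ is uniform on a box of side $2^{L+\ell}\kappa$ in $N^{-1}\Z^d$, and $|\kappa z+\eta|_\infty\le2^L\kappa$. Hence the law of $(y'+\tilde y,\eta'+\kappa z+\eta)$ is within $C2^{-\ell}$ of the law of $(y',\eta')$ in total variation. This proves \eqref{e:convert}.

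Since $2^{-\ell}\log|Z_L|=d$, facts (E2) and (E3) give
\[
\cI(V_{2^az}\tau V_{2^az}^*)\le\cI(\sigma_z)+C .
\]
The state $\E_zV_{2^az}\tau V_{2^az}^*$ is the average of the conjugates of $\cD_{a+L}\cK_{b-\ell}\rho$ by $V_{2^az'}$, $z'\in Z_\ell$. So by (E1), and then \eqref{e:lipa} and \eqref{e:lipb},
\[
\cI(V_{2^az}\tau V_{2^az}^*)\ge F(a+\ell,b-\ell)-F(a+L,b-\ell)\ge F(a,b)-F(a+L,b)-C\ell .
\]
Together with \eqref{e:incr}, this gives
\[
F(a,b)-F(a+L,b)\le F(a,b+L)-F(a,b)+C\ell .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
Start a classical random walk at $(a,b)=(-\ell,n)$. At each step, add $L$ to $a$ or to $b$, with equal probabilities. Let $k$ be the number of steps needed to reach $a+b\ge a_*+b_*$, so that $k\le Cn/L$. Stop after $k$ steps, or earlier if $b-a$ has moved by at least $n/4$ from its initial value. By Kolmogorov's maximal inequality, the probability of stopping early is at most $16kL^2/n^2\le CL/n$.

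Up to and including the stopping time, we have $n/2\le b-a\le2n$ and $a+b\le a_*+b_*+L$. Hence $b\le a_*+(5n+L)/2\le b_*-L$. So Lemma~\ref{lem:step} applies at every position before the stopping time. Writing $(a,b)$ for the final position, we get
\[
F(-\ell,n)\le\E\,F(a,b)+C\ell k .
\]

If all $k$ steps were made, then $a+b\ge2a_*+3n$ and $b-a\le2n$, so $a\ge a_*$. By \eqref{e:lipa}, \eqref{e:lipb} and Lemma~\ref{lem:base},
\[
F(a,b)\le F(a_*,b)\le F(a_*,b_*)+3\le C .
\]
If the walk stopped early, the same statements give
\[
F(a,b)\le F(-\ell,b_*)+3\le F(a_*,b_*)+d(a_*+\ell)+3\le Cn .
\]
Altogether,
\[
\log N^d-\sS(\cK_n\rho)=F(-\ell,n)\le C2^\ell+C\ell2^{-\ell}n .
\]
The left-hand side does not depend on $\ell$. Divide by $n$, let $\Lambda\to\infty$, and then let $\ell\to\infty$.
\end{proof}

\subsection{Proof of the technical lemmas}\label{sec:tech}
Lemmas~\ref{lem:low} and~\ref{lem:base} both follow from bounds on the entries of $\rho$ after a smooth random kick. Fix $0\le\zeta\in C_c^\infty((-1,1)^d)$ with $\sum_{p\in\Z^d}\zeta(\cdot+p)=1$. Define $\widetilde\cK_b$ like $\cK_b$, except that $N\eta$ takes the value $v\in\Z^d$ with probability $N_b^{-d}\zeta(v/N_b)$. Then $N\eta$ is uniform modulo $N_b$.

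For $b$ larger than a constant, the entry $\widetilde\cK_b\rho(\theta+\alpha,\theta)$ vanishes unless $\theta,\theta+\alpha\in Q$. In that case it equals $N^{-d}J_b(\theta,\alpha)$, where
\[
J_b(\theta,\alpha)=\|g_0\|^{-2}\,\E_\eta\E_t\;\beta(\theta+\alpha-\eta)\,\overline{\beta(\theta-\eta)}\;e(-t\Delta_\alpha(\theta-\eta)).
\]
Clearly $|J_b|\le C$.

\begin{lem}\label{lem:entries}
There is a constant $b_0$ such that the following holds for $b_0\le b\le\log N_0$, for $0\ne\alpha=m/N\in Q-Q$, and for all $k$.
\begin{enumerate}[\rm(i)]
\item $N^{-d}\sum_\theta|J_b(\theta,\alpha)|^2\le C/\Lambda$.
\item If $|\nabla\Delta_\alpha(\theta)|\le c_0|\alpha|/2$, then $|J_b(\theta,\alpha)|\le C_k(K|m|)^{-k}$.
\item If $|\nabla\Delta_\alpha(\theta)|\le1/(3K)$, then $|J_b(\theta,\alpha)|\le C_k\big(2^b/(K|m|)\big)^k$.
\end{enumerate}
\end{lem}
\begin{proof}
Note that $T|\alpha|=K|m|$. Part (i) follows from Jensen's inequality in $\eta$, from \eqref{e:time}, and from Lemma~\ref{lem:sub} with $R=T$.

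All derivatives of $\Delta_\alpha$ are $O(|\alpha|)$. So we can choose $b_0$ with the following property. Whenever $J_b(\theta,\alpha)\ne0$, the box $B=\theta+[-2^{-b},2^{-b}]^d$ lies in $Q_\alpha$, and both $\Delta_\alpha$ and $\nabla\Delta_\alpha$ vary by at most $c_0|\alpha|/4$ on $B$.

In case (ii), \eqref{e:packet} gives $|\Delta_\alpha|\ge c_0|\alpha|/4$ on $B$, and we conclude by \eqref{e:time}.

In case (iii) we may assume that (ii) does not apply. Then
\[
c_0|\alpha|/4\le|\nabla\Delta_\alpha|\le1/(2K)\qquad\text{on }B .
\]
Let $A=K|m|N_b/N\ge2^{-b-1}K|m|$. We may assume $A\ge1$. Fix $t$ with $w(t/T)\ne0$, so that $cT\le t\le T$, and put $\Psi(x)=-t\Delta_\alpha(\theta-N_bx/N)$. On $[-1,1]^d$ we have $cA\le|\nabla\Psi|\le N_b/2$, and the higher derivatives of $\Psi$ are $O(A)$. By Poisson summation, the average over $\eta$ equals
\[
\sum_{p\in\Z^d}\int f(x)\,e(\Psi(x)-N_b\,p\cdot x)\,\dd x ,
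\]
where $f$ is supported in $(-1,1)^d$ and its derivatives are bounded. The gradient of the $p$-th phase has length at least $cA(1+|p|)$. Repeated integration by parts bounds the sum by $C_kA^{-k}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
If $\Lambda=N$, the sum is empty. Otherwise $\Lambda=K$, and every $\alpha=m/N$ in the sum has $|\nabla\Delta_\alpha|\le CK^{-3/2}\le1/(3K)$ everywhere. Kicks commute with each other, so Lemma~\ref{lem:entries}(iii) gives
\[
|\tr E_\alpha^*\rho|=|\tr E_\alpha^*\widetilde\cK_{b_0}\rho|=\Big|\frac1{N^d}\sum_\theta J_{b_0}(\theta,\alpha)\Big|\le C(K|m|)^{-d-1}.
\]
The sum of these bounds over $m\ne0$ tends to zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Write $(a,b)=(a_*,b_*)$. Define $\widetilde\cD$ like $\cD_a$, except that $y\in2^{-\ell}\Z^d$ has probability $2^{-(a+\ell)d}\prod_i\sinc^2(2^{-a}y_i)$. Let $\tau=\widetilde\cD\widetilde\cK_b\rho$. We first show that
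\begin{equation}\label{e:smooth}
\sS(\tau)\le\sS(\cD_a\cK_b\rho)+C .
\end{equation}

Write $y=y'+2^az$ with $y'\in[0,2^a)^d$ and $z\in\Z^d$. Since $\sum_{p\in\Z}\sinc^2(\cdot+p)=1$, the variable $y'$ is uniform. The law of $z$ satisfies $p_z\le C\prod_i(1+|z_i|)^{-2}$, so it has bounded entropy. Conditioning on $z$, for any density matrix $\sigma$ we have
\[
\widetilde\cD\sigma=\sum_zp_zV_{2^az}\sigma_zV_{2^az}^*,\qquad\text{with}\quad\sum_zp_z\sigma_z=\cD_a\sigma .
\]
The two inequalities in (E1) give $\sS(\widetilde\cD\sigma)\le\sS(\cD_a\sigma)+C$.

In the same way, $\widetilde\cK_b\rho=\sum_zp'_zE_{N_bz/N}\sigma'_zE_{N_bz/N}^*$ with $z\in\{-1,0\}^d$ and $\sum_zp'_z\sigma'_z=\cK_b\rho$. By (E1) and \eqref{e:swap},
\[
\sS(\cD_a\widetilde\cK_b\rho)\le d+3+\sum_zp_z'\sS(\cD_a\sigma_z')\le d+3+\sS(\cD_a\cK_b\rho).
\]
This proves \eqref{e:smooth}.

By Jensen's inequality $\sS(\tau)\ge-\log\tr\tau^2$, so it remains to show that $N^d\tr\tau^2\le C$. The channel $\widetilde\cD$ multiplies the entry $(\theta+\alpha,\theta)$ by
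\[
\E\,e(-y\cdot\xi)=\prod_{i=1}^d\sum_{p\in\Z}\big(1-2^a|\xi_i-2^\ell p|\big)_+,\qquad\xi=\nabla\Delta_\alpha(\theta).
\]
As $\ell$ is large and $\xi$ is bounded, this vanishes unless $|\xi|_\infty\le2^{-a}$. Thus
\[
N^d\tr\tau^2\le\sum_{m}\frac1{N^d}\sum_{\theta:\ |\nabla\Delta_{m/N}(\theta)|_\infty\le2^{-a}}|J_b(\theta,m/N)|^2 .
\]
The term $m=0$ is $O(1)$. By Lemma~\ref{lem:entries}(i), the terms with $0<|m|\le2^{6n}$ add up to at most $C2^{6nd}/\Lambda\le C\Lambda^{-2/5}$. For $|m|>2^{6n}$ there are two cases.

\smallskip
\noindent\textbf{Case 1: $a=\log N_0-5n$.} Here $|\nabla\Delta_{m/N}(\theta)|\le C2^{5n}/N\le c_0|m|/(2N)$. Part (ii) gives $|J_b|\le C_k|m|^{-k}$.

\smallskip
\noindent\textbf{Case 2: $a=\lfloor\log K\rfloor+n$.} Here $|\nabla\Delta_{m/N}(\theta)|\le1/(3K)$ and $2^b\le2^{4n}K$. Part (iii) gives $|J_b|\le C_k(2^{4n}/|m|)^k\le C_k|m|^{-k/3}$.

\smallskip
With $k=3d$, the sum over $m$ is bounded in both cases.
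\end{proof}

\section{Mixing times of concrete walks}\label{sec:exa}

\subsection{From BQE to the mixing time}
\begin{proof}[Proof of Corollary~\ref{cor:mix}]
By Theorem~\ref{thm:main}, there is $C_\eps$ such that $\delta(\mu^N_{T,\psi},\mu^N)\le\eps/2$ whenever $N\ge C_\eps$ and $T\ge C_\eps N$. Letting $T\to\infty$ gives the same bound for $\mu_\psi^N$. This proves that $\delta(\mu_\psi^N,\mu^N)\to0$, and gives the upper bound on $M_\eps$.

Up to time $t$, the state is supported in a cube of side $C(1+t)$. So for small $c$ and $T\le cN$, the measure $\mu^N_{T,\psi}$ lives on at most a quarter of the torus. Its distance to $\mu_\psi^N$ is then at least $\frac34-o(1)$, which gives the lower bound.

Finally, let $d\ge2$ and suppose that $T\le K_0N$ along a subsequence, with $K_0\ge1$. For $0<r<1$, the times $t\le rN$ put mass at least $r/K_0$ on a cube of uniform measure at most $(Cr)^d$. For small $r$ the first quantity exceeds the second. Hence $\delta(\mu^N_{T,\psi},\mu^N)$ does not tend to zero.
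\end{proof}

\subsection{Hadamard, Grover and Fourier coins}
\begin{proof}[Proof of Corollary~\ref{cor:exa}]
(1) The Floquet matrix of the Hadamard walk is
\[
\widehat U(\theta)=\frac1{\sqrt2}\begin{pmatrix}e(\theta)&e(\theta)\\e(-\theta)&-e(-\theta)\end{pmatrix}.
\]
Its eigenvalues satisfy $\lambda-\lambda^{-1}=\ii\sqrt2\sin2\pi\theta$. A common eigenvalue of $\widehat U(\theta+\alpha)$ and $\widehat U(\theta)$ thus forces $\sin2\pi(\theta+\alpha)=\sin2\pi\theta$. For $\alpha\ne0$ this has finitely many solutions, so \eqref{NIG} holds.

(2) Here $\nu=2d$ and $U=\mathcal S(2|v\rangle\langle v|-I)$, where $v$ is the uniform unit vector of $\C^{2d}$. The flip-flop shift $\mathcal S$ moves the walker one step in the direction of its spin and reverses the spin. The matrix $\widehat{\mathcal S}(\theta)$ is a self-adjoint involution, and
\[
\langle v,\widehat{\mathcal S}(\theta)v\rangle=\mathcal E(\theta):=\frac1d\sum_{i=1}^d\cos2\pi\theta_i .
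\]
Hence $\widehat Uv=\widehat{\mathcal S}v$ and $\widehat U^{-1}v=2\mathcal Ev-\widehat{\mathcal S}v$, so that $(\widehat U+\widehat U^{-1})v=2\mathcal Ev$. The initial state has $\widehat\psi\equiv v$, and we see that $P_\lambda(\theta)v\ne0$ forces $\operatorname{Re}\lambda=\mathcal E(\theta)$. For $\alpha\ne0$, the trigonometric polynomial $\mathcal E(\cdot+\alpha)-\mathcal E$ is nonzero, so its zero set is null. Thus \eqref{NIG}$_\psi$ holds.

(3) By \cite[Proposition 5.1 and the proof of Corollary 5.2]{KS}, the characteristic polynomial $p(z,X)$ of this walk is irreducible, and it is changed by every nonzero translation of $\theta$. Two distinct monic irreducible polynomials have a nonzero resultant in $X$. This resultant is a trigonometric polynomial in $\theta$, so it vanishes only on a null set. Therefore (A$'$) holds, and so does \eqref{NIG}.
\end{proof}

\subsection{Continuous-time walks}
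\begin{proof}[Proof of Theorem~\ref{thm:ct}]
Rescale time so that $\|H\|\le1$. Then $\widehat U=\exp(-\ii\widehat H)$ is analytic and has the same eigenprojections as $\widehat H$. Its branches are given by $\omega=E/2\pi$, where $E$ is an eigenvalue of $\widehat H$.

Apart from analyticity, the finite range of $U$ entered Sections~\ref{sec:proof} and~\ref{sec:entropy} only through its characteristic polynomial in \S\,\ref{sec:step1}. There we use the characteristic polynomial of $\widehat H$ instead, and in Lemma~\ref{lem:imm} the minimal polynomial of $E$. We let $\E_t$ be the integral against $w(t/T)\,\dd t/T$, which satisfies \eqref{e:time} and \eqref{e:inv}. In \S\,\ref{sec:converse} the sums over $t$ become integrals. The rest of the proof is unchanged.

For the simple random walk, $\nu=1$ and $\widehat H=\mathcal E$. We saw above that $\mathcal E(\theta+\alpha)\ne\mathcal E(\theta)$ almost everywhere when $\alpha\ne0$, so \eqref{NIG} holds. The last two claims follow as in the proof of Corollary~\ref{cor:mix}.
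\end{proof}

\begin{thebibliography}{99}

\bibitem{AAKV} D. Aharonov, A. Ambainis, J. Kempe and U. Vazirani, \emph{Quantum walks on graphs}, Proc. 33rd ACM STOC (2001), 50--59.

\bibitem{AM} S. Apers and L. Miclo, \emph{Quantum walks, the discrete wave equation and Chebyshev polynomials}, arXiv:2402.07809.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem{BS} A. Boutet de Monvel and M. Sabri, \emph{Ergodic theorems for continuous-time quantum walks on crystal lattices and the torus}, Ann. Henri Poincar\'e (2024).

\bibitem{DD} S. Dhamapurkar and X.-H. Deng, \emph{Quantum walk mixing is faster than classical on periodic lattices}, arXiv:2309.16352.

\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

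\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem{Kar} V. Kargin, \emph{Bounds for mixing time of quantum walks on finite graphs}, arXiv:1004.0188.

\bibitem{KoS} R. K\"onig and G. Smith, \emph{The entropy power inequality for quantum systems}, IEEE Trans. Inform. Theory \textbf{60} (2014), 1536--1548.

\bibitem{KS} K. Kumar and M. Sabri, \emph{Ergodicity in discrete-time quantum walks}, arXiv:2603.16837.

\bibitem{MPA} F. L. Marquezino, R. Portugal and G. Abal, \emph{Mixing times in quantum walks on two-dimensional grids}, Phys. Rev. A \textbf{82} (2010), 042341; arXiv:1006.4625.

\bibitem{McKS} T. McKenzie and M. Sabri, \emph{Quantum ergodicity for periodic graphs}, Comm. Math. Phys. \textbf{403} (2023), 1477--1509.

\bibitem{NV} A. Nayak and A. Vishwanath, \emph{Quantum walk on the line}, arXiv:quant-ph/0010117.

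\bibitem{NC} M. A. Nielsen and I. L. Chuang, \emph{Quantum Computation and Quantum Information}, Cambridge University Press, 2000.

\bibitem{Ri1} P. C. Richter, \emph{Almost uniform sampling via quantum walks}, New J. Phys. \textbf{9} (2007), 72; arXiv:quant-ph/0606202.

\bibitem{Ri2} P. C. Richter, \emph{Quantum speedup of classical mixing processes}, Phys. Rev. A \textbf{76} (2007), 042306; arXiv:quant-ph/0609204.

\bibitem{Win} A. Winter, \emph{Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy distance and energy constraints}, Comm. Math. Phys. \textbf{347} (2016), 291--313.

\end{thebibliography}

\end{document}
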